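\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Balanced-Allocation Routing from the Balance Equations Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostopoulos, Kontoyiannis and Upfal showed that, in a complete network on $n$ nodes in equilibrium, balanced routing with $d$ choices needs link capacity only $(1+o(1))\ln\ln n/\ln d$, whereas standard dynamic alternative routing needs capacity $\Omega(\sqrt{\ln n/(d\ln\ln n)})$. We prove each half in about a page, using only the stationary balance equations and the inequalities of H\"older, Minkowski and Jensen. The process is never followed through time. The upper bound comes with an $O(1)$ error term, and the lower bound follows from an explicit inequality that does not involve $n$.
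\end{abstract}

\section{Introduction}

\subsection*{The model and the theorem}

The network is the complete graph on $n\ge3$ nodes. Put $m=n-2$. Requests for each pair of nodes arrive as independent Poisson processes of rate $\lambda$, and calls have independent exponential durations of mean $1/\mu$. We rescale time so that durations have mean $1$ and the arrival rate is $\rho=\lambda/\mu$.

Each link has $B\ge1$ \emph{direct} circuits, reserved for calls between its two ends, and $B$ \emph{alternative} circuits. A \emph{route} between $u$ and $v$ is one of the $m$ two-link paths $uwv$. A call on a route occupies one alternative circuit on each of its links. The \emph{load} $x_e$ of a link $e$ is its number of busy alternative circuits. The load of a route is the larger of its two link loads, and the route is \emph{full} if its load is $B$.

Each request samples $d$ routes between its endpoints, independently and uniformly. There are two policies.
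\begin{itemize}
\item \textbf{DAR} uses a direct circuit if one is free, and otherwise the first sampled route that is not full.
\item \textbf{BDAR*} ignores the direct circuits. It uses the first sampled route of least load, unless that route is full.
\end{itemize}
A request that is not placed is lost. Let $\beta$ be the probability, in equilibrium, that a new request is lost. As in \cite{AKU}, the parameters $\rho$ and $d$ are fixed, $B$ may depend on $n$, and a call is accepted \emph{with high probability} if $\beta\le n^{-c}$ for some constant $c>0$.

\begin{theorem}\label{main}
\textup{(a)} Let $d\ge2$, and put
\[
A=\lceil16d\rho\rceil,\qquad h=\Big\lceil\frac{\ln\ln n}{\ln d}\Big\rceil+2A^2 .
\]
If $n\ge n_0(d,\rho)$ and $B\ge h$, then BDAR* has $\beta\le1/n$.

\smallskip\noindent
\textup{(b)} For all $n\ge3$, $d\ge1$ and $B\ge1$, DAR has
\[
\beta\ge K^{-d(B+1)^2},\qquad\text{where } K=1+2d+2B/\rho .
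\]
Consequently, if $c>0$, $n\ge n_1(c,\rho)$ and $\beta\le n^{-c}$, then
$B\ge\sqrt{\dfrac{c\ln n}{8d\ln\ln n}}$.
\end{theorem}

This contains the main theorem of Anagnostopoulos, Kontoyiannis and Upfal \cite[Theorem~1]{AKU}, which combines their Theorems 5 and 6. One more paragraph, in Section~\ref{sec:more}, gives their bound on the maximum load when $B=\infty$ \cite[Theorem~4]{AKU}. Our references to \cite{AKU} follow the 2002 arXiv version.

\subsection*{Previous proofs}

Luczak and Upfal \cite{LU} proposed balanced routing and gave a preliminary analysis. Luczak, McDiarmid and Upfal \cite{LMU} treated the version in which calls never end. We know of two proofs of the upper bound in continuous time. Both adapt the layered induction of Azar, Broder, Karlin and Upfal \cite{ABKU} to trajectories: if few links have load at least $i$ throughout a time interval, then probably far fewer have load at least $i+1$ throughout a shorter interval.

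The proof in \cite{AKU} gives capacity $(1+o(1))\ln\ln n/\ln d$. At each level it conditions on the trajectory of the previous level, compares with an infinite-server queue, and uses Chernoff bounds to show that a count first falls and then stays low. It treats the top levels separately, and finally transfers the transient estimate to the stationary law.

Luczak and McDiarmid \cite[Theorem~1.3]{LM15} obtained the sharp capacity $\ln\ln n/\ln d+O(1)$, in a variant with oriented links. Their induction uses hitting-time and crossing estimates for biased random walks, and a lemma that extends bounds from single times to intervals. They also prove a matching lower bound and allow non-stationary initial states, which we do not consider. They remark that they could not carry over to networks their approach to balls and bins \cite{LM05}, which combines balance equations with rapid mixing and concentration. Brightwell and Luczak \cite{BL} carried out that approach for a related network with fixed capacity, when the arrival rate is sufficiently small or sufficiently large.

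For the DAR lower bound, the only argument we know is that of \cite{AKU}, which develops a sketch in \cite{LU}. It compares the network with a modified one, and uses Erlang's formula to estimate the chance that $d$ links fill up during a time window. The first-fit results of \cite{LM15} concern a model without direct circuits, where the required capacity is of order $\ln n/\ln\ln n$.

\subsection*{What is new}

The contribution is the proof, which involves only one random state drawn from the stationary law. It needs no time intervals, conditioning on trajectories, couplings, mixing estimates or Chernoff bounds.

For (a), the balance equations bound a first moment at level $i+1$ by a $d$th moment at level $i$. Such a system is usually closed by proving concentration. We leave it open, and bound the $p$th moment at level $i+1$ by the $(dp)$th moment at level $i$. There are only about $\log_d\ln n$ levels, so the order of the moments grows only by a factor $O(\ln n)$, which is harmless. A single inequality, \eqref{rec} below, supplies both the base case and the inductive step.

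For (b), we apply ``flow in equals flow out'' twice on one triangle. The resulting bound on $\beta$, independent of $n$, appears to be new.

The ingredients are classical. The doubly exponential recursion over levels is from \cite{ABKU}. Setting the stationary drift of a test function to zero is standard in queueing theory; see, for example, \cite{ES}. Our lemma is modelled on the identity $\E Z^p=a\,\E(Z+1)^{p-1}$ for a Poisson variable of mean $a$, and uses H\"older's inequality much as in the moment bounds of Stein's method \cite{Ch}. No result from these papers is assumed.

\section{Setup}

The state records the number of calls on each route and the number of direct calls on each link. On the states reachable from the empty one, this is a finite irreducible Markov chain, since all calls can end. From now on $\P$ and $\E$ refer to its unique stationary law, and $\|W\|_p=(\E|W|^p)^{1/p}$. By uniqueness, this law is invariant under permutations of the nodes.

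If $R(s,s')$ denotes the transition rates, the \emph{drift} of a function $f$ at the state $s$ is $\sum_{s'}R(s,s')\,(f(s')-f(s))$. The balance equations say that
\begin{equation}\label{bal}
\text{the drift of every function has mean zero.}
\end{equation}
For an indicator function, this says that the stationary flow into a set of states equals the flow out of it.

Let $q_i(u,v)$ be the fraction of the routes between $u$ and $v$ that have load at least $i$, and let
\[
Q_i=\max_{u\ne v}q_i(u,v),\qquad\text{so that}\qquad 1=Q_0\ge Q_1\ge\cdots .
\]
Poisson arrivals see the stationary law. Hence, for any pair $u,v$,
\[
\beta=\E\,q_B(u,v)^d\ \text{ for BDAR*},\qquad
\beta=\E\big[\one_{\{Y=B\}}\,q_B(u,v)^d\big]\ \text{ for DAR},
\]
where $Y$ is the number of direct calls on $uv$.

In a given state, $x_e$ falls by one at rate $x_e$ and rises by one at some rate $r_e$. We have
\begin{align}
r_e&\le2d\rho&&\text{under either policy},\label{r1}\\
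r_e&\le2d\rho\,Q_i^{d-1}&&\text{under BDAR*, whenever }x_e\ge i.\label{r2}
\end{align}
Indeed, $e$ lies on $2m$ routes, and each of them is sampled in each of the $d$ positions at rate $\rho/m$. This gives \eqref{r1}. If $x_e\ge i$, then BDAR* chooses such a route only if the other $d-1$ samples also have load at least $i$. This gives \eqref{r2}.

\section{Balanced routing: proof of Theorem \ref{main}(a)}\label{sec:up}

\begin{lemma}
Fix a set $S$ of links and an integer $i\ge0$, and put
\[
Z=\sum_{e\in S}(x_e-i)_+,\qquad U=\sum_{e\in S}r_e\one_{\{x_e\ge i\}} .
\]
Then $\|Z\|_p\le\|U\|_p+4p$ for every real $p>1$.
\end{lemma}

\begin{proof}
Arrivals can only raise $Z$, and they contribute $U$ to its drift. Departures can only lower $Z$, and they contribute $-\sum_{e\in S}x_e\one_{\{x_e>i\}}\le-Z$. A call uses at most two links, so every jump $Z\to Z'$ satisfies $Z\le Z'+2\le Z+4$. By convexity,
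\[
(Z'+2)^p-(Z+2)^p\le p\,(Z'+2)^{p-1}(Z'-Z).
\]
The drift of $(Z+2)^p$ is therefore at most $p\,(Z+4)^{p-1}U-p\,Z^{p-1}Z$. Write $z=\|Z\|_p$. By \eqref{bal} and the inequalities of H\"older and Minkowski,
\[
z^p\le\E\big[U(Z+4)^{p-1}\big]\le\|U\|_p\,(z+4)^{p-1}.
\]
By convexity again, $z^p\ge(z+4)^p-4p\,(z+4)^{p-1}$. Hence $z+4-4p\le\|U\|_p$.
\end{proof}

\paragraph{The recursion.}
Fix integers $i\ge0$ and $k\ge1$. The $m$ routes between two nodes $u,v$ are link-disjoint; let $S$ consist of their $2m$ links. Each of these routes with load at least $i+k$ contributes at least $k$ to $Z$, so $Z\ge km\,q_{i+k}(u,v)$. At most $2mQ_i$ links of $S$ have load at least $i$, so \eqref{r2} gives $U\le4d\rho m\,Q_i^d$. Since $\|Q_i^d\|_p=\|Q_i\|_{dp}^d$, the lemma yields
\[
k\,\|q_{i+k}(u,v)\|_p\le4d\rho\,\|Q_i\|_{dp}^d+4p/m .
\]
Now $Q_{i+k}^p\le\sum_{u\ne v}q_{i+k}(u,v)^p$, so passing to the maximum over pairs costs a factor of at most $n^{2/p}$. This factor is at most $2$ when $p\ge\ell:=2\log_2n$. Bounding a sum of two terms by twice the larger, we obtain
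\begin{equation}\label{rec}
\boxed{\;k\,\|Q_{i+k}\|_p\le\max\big\{A\,\|Q_i\|_{dp}^{\,d},\ 16p/m\big\}\qquad\text{for all }p\ge\ell.\;}
\end{equation}

\paragraph{Iterating it.}
Let $L=\lceil\ln\ln n/\ln d\rceil$, so that $h=2A^2+L$. For $0\le j\le L$ put
\[
p_j=d^{L-j}\ell,\qquad g_j=A\,\|Q_{2A^2+j}\|_{p_j}.
\]
We have $\ell\le p_j\le d\ell\ln n=O(\ln^2n)$. So, for $n\ge n_0(d,\rho)$, all the $p_j$ satisfy $16Ap_j/m\le n^{-1/2}$.

Since $Q_0=1$, inequality \eqref{rec} with $i=0$, $k=2A^2$ and $p=p_0$ gives $g_0\le1/2$. Since $A^2\le A^d$, the same inequality with $i=2A^2+j$, $k=1$ and $p=p_{j+1}$ gives
\[
g_{j+1}\le\max\{g_j^d,\ n^{-1/2}\}\qquad(0\le j<L).
\]
Hence $g_j\le\max\{2^{-d^j},n^{-1/2}\}$ for all $j\le L$. As $2^{-d^L}\le2^{-\ln n}\le n^{-1/2}$, we conclude that, whatever the value of $B$,
\begin{equation}\label{top}
\|Q_h\|_\ell\le g_L\le n^{-1/2}.
\end{equation}
If $B\ge h$, then $\beta\le\E Q_B^d\le\E Q_h^2\le\|Q_h\|_\ell^2\le1/n$. \qed

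\section{Standard routing: proof of Theorem \ref{main}(b)}\label{sec:low}

Fix distinct nodes $u,v,w$. Let $X=x_{uw}$, and let $Y$ be the number of direct calls on $uv$. Put
\[
a_i=\P(X=i),\qquad b_i=\P(X=i,\,Y=B),\qquad\sigma=b_B .
\]
The route $uwv$ is full when $X=B$. By symmetry among the $m$ routes between $u$ and $v$, it follows that $\E[\one_{\{Y=B\}}\,q_B(u,v)]\ge\sigma$. Jensen's inequality then gives
\begin{equation}\label{jensen}
\beta\ge\sigma^d .
\end{equation}
We show that $\sigma\ge K^{-(B+1)^2}$.

\paragraph{Filling the direct circuits.}
Let $0\le i\le B$ and $0\le j<B$. From each state of $\{X=i,\,Y=j\}$, the chain enters $\{X=i,\,Y=j+1\}$ at rate $\rho$. It leaves the latter set only when $X$ or $Y$ changes. By \eqref{r1}, this happens at rate at most $2d\rho+\rho+2B=\rho K$. Balancing the flows gives
\[
\P(X=i,\,Y=j)\le K\,\P(X=i,\,Y=j+1).
\]
Iterating and summing over the values of $Y$, we get
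\begin{equation}\label{one}
a_i\le(1+K+\dots+K^B)\,b_i=\frac{K^{B+1}-1}{K-1}\,b_i .
\end{equation}

\paragraph{Filling the alternative circuits.}
Let $0\le i<B$. The flow into $\{X\le i\}$ is $(i+1)a_{i+1}\le Ba_{i+1}$. To bound the flow out, consider the requests for $\{u,v\}$ whose first sample is $uwv$. They arrive at rate $\rho/m$, and they raise $X$ whenever $Y=B$ and $x_{vw}<B$. By symmetry, all $m$ choices of $v\notin\{u,w\}$ contribute equally. Hence
\[
Ba_{i+1}\ge\rho\,\P(X=i,\,Y=B,\,x_{vw}<B)\ge\rho\,(b_i-\sigma),
\]
because $\P(Y=B,\,x_{vw}=B)=\sigma$, as we see by exchanging $u$ and $v$. Therefore
\begin{equation}\label{two}
b_i\le\sigma+(B/\rho)\,a_{i+1}\le(K-1)(\sigma+a_{i+1}).
\end{equation}
This also holds for $i=B$, since $b_B=\sigma$.

\paragraph{Conclusion.}
Put $\tau_i=\sigma+\P(X\ge i)$. For $0\le i\le B$, inequalities \eqref{one} and \eqref{two} give $a_i\le(K^{B+1}-1)\tau_{i+1}$, and so
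\[
\tau_i=a_i+\tau_{i+1}\le K^{B+1}\tau_{i+1}.
\]
Since $\tau_0\ge1$ and $\tau_{B+1}=\sigma$, we get $\sigma\ge K^{-(B+1)^2}$. By \eqref{jensen}, $\beta\ge K^{-d(B+1)^2}$.

Finally, suppose that $\beta\le n^{-c}$ and that $n$ is large in terms of $c$ and $\rho$. If $B>\ln n$ or $d>\ln n$, the claimed bound on $B$ is immediate (recall that $B\ge1$). Otherwise $K\le\ln^2n$, and
\[
c\ln n\le d(B+1)^2\ln K\le8dB^2\ln\ln n .
\]
This completes the proof of Theorem~\ref{main}. \qed

\section{The maximum load, and variants of the model}\label{sec:more}

We now also allow $B=\infty$ under BDAR*. The total number of calls is then an $M/M/\infty$ queue. So the empty state is positive recurrent, there is a unique stationary law, and under it the total number of calls is Poisson. Statement \eqref{bal} remains valid for functions bounded by a polynomial in this total, because all the sums converge absolutely. We use only such functions, so the proof of \eqref{top} is unchanged.

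\begin{theorem}\label{max}
Fix $d\ge2$ and $c>0$, and let $J=\lceil3c\rceil+7$. For $n\ge n_2(c,d,\rho)$ and every $B\le\infty$, BDAR* satisfies
\[
\P\big(\max_ex_e\ge h+J\big)\le n^{-c}.
\]
In particular, $\beta\le n^{-c}$ whenever $B\ge h+J$.
\end{theorem}

\begin{proof}
Fix a link $e$ and let $t_i=\P(x_e\ge i)$. For $i\ge h$, apply \eqref{bal} to $(x_e-i)_+$, and then use \eqref{r2} and $Q_i^{d-1}\le Q_h\le 1$:
\[
t_{i+1}\le\E\big[x_e\one_{\{x_e>i\}}\big]=\E\big[r_e\one_{\{x_e\ge i\}}\big]
\le\E\big[AQ_h\one_{\{x_e\ge i\}}\big]\le n^{-1/3}t_i+\varepsilon,
\]
where $\varepsilon=A\,\P(AQ_h>n^{-1/3})$. By Markov's inequality and \eqref{top}, $\varepsilon\le A(An^{-1/6})^\ell$, which decays faster than any power of $n$. Thus $t_{h+J}\le n^{-J/3}+J\varepsilon\le n^{-c-2}$ for large $n$. Summing over the links gives the first claim. The second follows because a request can be lost only when some link has load $B$.
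\end{proof}

\paragraph{Ties and direct circuits.}
The upper bounds use the routing rule only through \eqref{r2} and the fact that, in any state, a request is lost with probability at most $Q_B^d$. They therefore hold for any tie-breaking rule based on the state and the samples. They also hold for the policy BDAR, which tries the direct circuits first.

\paragraph{Oriented links.}
In \cite{LM15}, the route $uwv$ uses two oriented links $(u,w)$ and $(v,w)$, each with its own capacity. A link then lies on $m$ routes instead of $2m$, so \eqref{r1} and \eqref{r2} still hold, and all our proofs apply as written. Theorem~\ref{max} with $c=\kappa+3$ shows that the expected number of calls lost in time $n^\kappa$ is $o(1)$. This is the equilibrium case of \cite[Theorem~1.3(a)]{LM15}.

\paragraph{Sampling without replacement.}
Bounds \eqref{r1}, \eqref{r2} and $\beta\le\E Q_B^d$ remain true, so only \eqref{jensen} changes. All $d$ samples are now full with probability at least $(q_B(u,v)-d/m)_+^d$, and Jensen's inequality gives $\beta\ge(\sigma-d/m)_+^d$. Thus $\beta\le n^{-c}$ forces $K^{-(B+1)^2}\le n^{-c/d}+d/m$. For fixed $d$, this again gives $B=\Omega(\sqrt{\ln n/(d\ln\ln n)})$.

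\end{document}
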